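# Spinning ferrofluid droplets in the full Hele-Shaw model: existence, speed and stability far from onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crossed radial and azimuthal magnetic fields can turn a confined ferrofluid droplet into a spinning gear. The evidence so far comes from simulations and truncated mode expansions. We analyze the untruncated free-boundary problem. For every tooth number $k$ we obtain the exact Landau coefficient, which determines the modes that saturate at onset. For large $k$ and any fixed wire current, we prove that gears exist throughout the range in which mode $k$ grows and its harmonics decay. This includes the case in which $k$ is the fastest-growing mode. For weak current we find their shape and speed, and we prove nonlinear stability among $k$-fold shapes up to and beyond that case. The same gears are unstable once the symmetry is released. Finally, we construct an off-center rotating droplet, with explicit offset and speed, that is stable against all small area-preserving perturbations.

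## I. Introduction

Liquids that can be shaped and driven without contact are candidates for soft motors and actuators. Ferrofluids [1] in a Hele-Shaw cell offer a setting in which such control can be analyzed. A radial field supports stationary polygonal droplets [2,3], and a tilted field drives waves along a flat interface [4]. Yu and Christov [5] combined a radial with an azimuthal field. Using second-order mode coupling and simulations, they found steadily spinning droplets that behave as attractors. They asked which modes produce such states, since $k=5,\dots,9$ did and $k=4$ did not.

The same authors later identified a supercritical Hopf bifurcation in a two-mode truncation [6] and computed wave spectra for a thin-film model [7]. Oliveira *et al.* [8] examined unstable droplet evolution numerically, including the effect of random initial perturbations. Subcritical branches are known in rotating cells [9], and translating droplets have been constructed rigorously for a different Darcy problem [10]. To our knowledge, neither existence nor stability of spinning ferrofluid droplets has been proved for the full equations.

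We prove both, near onset for each $k$ and far from onset for large $k$. We also show that the stability of the gears depends on their symmetry, and we find a rotating state whose stability does not.

## II. Governing equations

We use the model of [5], with the droplet radius as the unit of length, so that the area is $\pi$. Let $a=\mathrm{N_{Ba}}\ge0$ and $b=\mathrm{N_{Br}}>0$ be the azimuthal and radial magnetic Bond numbers, and let $\chi>0$ be the susceptibility. The scaled field is $\mathbf H=\sqrt b\,r\,\mathbf e_r+\sqrt a\,r^{-1}\mathbf e_\theta$. The potential $\phi$ is harmonic in the droplet, and on the interface

$$
\phi=\kappa-|\mathbf H|^2-\chi(\mathbf H\cdot\mathbf n)^2,\qquad V_n=-\partial_n\phi. \tag{1}
$$

Here $\kappa$ is the curvature and $V_n$ the normal velocity. As in [5], the wire at the origin does not obstruct the flow.

Write the interface as $r=e^{u(\theta,t)}$, and set

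$$
\rho=\tfrac12(e^{2u}-1),\qquad \gamma=2\chi\sqrt{ab},\qquad m_\pm=\chi(b\pm a).
$$

The area constraint is $\langle\rho\rangle=0$, where brackets denote the mean over a period. The conformal coordinates $(\theta,\ln r)$, also used for inviscid drops [11], turn Eq. (1) into

$$
\rho_t=-G(u)\phi, \tag{2}
$$

$$
\phi=e^{-u}\frac{1+u_\theta^2-u_{\theta\theta}}{(1+u_\theta^2)^{3/2}}-(1+\chi)be^{2u}-ae^{-2u}
+\frac{\chi(be^{2u}-ae^{-2u})u_\theta^2+\gamma u_\theta}{1+u_\theta^2}. \tag{3}
$$

The operator $G(u)$ is the deep-water Dirichlet–Neumann operator, and $G(0)=|\partial|$ has Fourier symbol $|n|$.

## III. Mathematical analysis

We use two standard properties of $G$ [12,13]. The operator $G(u):H^2\to H^1$ depends analytically on $u\in H^4$, and $G(u)-|\partial|$ is smoothing when $u$ is smooth. The right side of Eq. (2) is therefore analytic from mean-zero $H^4$ to mean-zero $H^1$. Its linearization at a smooth shape has principal part $|\partial|\,p(\theta)\,\partial^2$ with $p>0$, so it is sectorial with compact resolvent.

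A *rotating wave* is a nonconstant solution $\rho_*(\theta-\omega t)$, with $\omega=0$ allowed. It is smooth, by bootstrapping in Eqs. (2) and (3). We call it *stable* if all $H^4$-close data converge exponentially to a rotated copy of it. We call it *unstable* if arbitrarily close data leave a fixed neighborhood of these copies. Either notion may be restricted to the *$k$-fold class* of $2\pi/k$-periodic shapes.

The linearization in the corotating frame annihilates $\rho_*'$. We use the following criterion.

- If this zero eigenvalue is algebraically simple and all others have negative real part, the wave is stable.
- If some eigenvalue has positive real part, the wave is unstable.

To obtain the criterion, write $\rho=\tilde\rho(\theta-\alpha(t),t)$ with $\langle\tilde\rho\,\rho_*'\rangle=0$. This removes the rotational eigenvalue. The principle of linearized stability for fully nonlinear parabolic equations [14, Sec. 9.1] then applies to $\tilde\rho$.

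## IV. Linear regime

About the centered circle, mode $n$ has the growth rate [5]

$$
\Lambda(n)=|n|(k_c^2-n^2)-i\gamma n|n|,\qquad k_c^2=1+2(1+\chi)b-2a .
$$

For a chosen fundamental mode $k$, we measure the forcing by

$$
\sigma=k_c^2/k^2 .
$$

Onset is at $\sigma=1$, and the second harmonic becomes unstable at $\sigma=4$. The simulations of [5] take $k$ to be the fastest-growing mode, which means $\sigma=3$. The linear prediction for the angular velocity is $k\gamma$.

## V. Nonlinear regime

### A. Near onset

Let $K=k^2$. Evaluate the following quantities at $\sigma=1$:

$$
\Omega=k\gamma,\qquad X=Km_-+4a+\tfrac32(K-1),\qquad Y=4Km_--8a-9K+3,
$$

$$
\ell=-\tfrac32(K-1)(K-3)+16a+2Km_+-2i(K-1)\Omega
+\frac{(X+i\Omega)\,[Y+2i(k-1)\Omega]}{3K+i\Omega}. \tag{4}
$$

**Theorem 1.** Fix $k\ge1$, $\chi>0$ and $a\ge0$, with $a>0$ if $k=1$. Suppose $\operatorname{Re}\ell\ne0$, and vary $b$ so that $\sigma$ is near $1$. A small $k$-fold rotating wave exists exactly when $(\sigma-1)\operatorname{Re}\ell>0$, and it is unique up to rotation. If $A$ is the coefficient of $e^{ik\theta}$ in $u$, then

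$$
|A|^2=\frac{K(\sigma-1)}{\operatorname{Re}\ell}+O\big((\sigma-1)^2\big),\qquad
\omega=k\gamma+|A|^2\operatorname{Im}\ell+O(|A|^4).
$$

In the $k$-fold class the wave is stable if $\operatorname{Re}\ell>0$ and unstable if $\operatorname{Re}\ell<0$.

The proof is in Appendix A. Cubic terms of Eq. (2) contribute to $\ell$, so the second-order expansions of [5,6] do not determine it.

For $a=0$, with $q=\chi/(1+\chi)$, Eq. (4) factors as

$$
\ell=\frac{(K-1)^2}{6K}\left[2q^2K^2+3qK-9(K+1)\right].
$$

A nonzero sign persists for small $a$. Thus, at weak current, $k=2$ is always subcritical, and $k=3$ changes type at $\chi=2$.

For $\chi=1$, the modes $k=2,3,4$ are subcritical and every $k\ge5$ is supercritical. This division matches the simulations of [5]. Those runs were far from onset, however, and Theorem 1 does not decide their outcome. For example, at $\chi=a=1$ and $k=4$, $\operatorname{Re}\ell$ is slightly positive.

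### B. Far from onset

Fix $\sigma$, $a$ and $\chi$, and let $\varepsilon=1/k$ be small. Then $b=(\sigma k^2-1+2a)/[2(1+\chi)]$. Introduce

$$
x=k\theta,\quad \tau=k^3t,\quad \rho=\frac{v}{2m_-},\quad \omega=k^2c,\quad
\beta=\chi\sqrt{\frac{2a\sigma}{1+\chi}},
$$

and let primes denote $x$ derivatives. We have $\gamma/k=\beta[1+O(\varepsilon^2)]$, $u=O(\varepsilon^2)$ and $u_\theta=O(\varepsilon)$. Equation (3) becomes

$$
\phi=\text{const}-\frac{k^2}{2m_-}\left[v''+\sigma v-\beta v'-\tfrac12v'^2+O(\varepsilon^2)\right].
$$

In the variable $x$, the operator $G(u)$ becomes $kG(ku)$, and $ku=O(\varepsilon)$. The full problem in the $k$-fold class is therefore

$$
v_\tau=|\partial|\left(v''+\sigma v-\beta v'-\tfrac12v'^2\right)+\varepsilon\mathcal R(\varepsilon,v). \tag{5}
$$

The remainder $\mathcal R:H^4\to H^1$ is analytic in $(\varepsilon,\sqrt a,\sigma,v)$, including at $\varepsilon=0$. On any bounded set of $v$, it and its derivative are bounded for small $\varepsilon$. Thus $k\to\infty$ is a regular limit.

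At $\varepsilon=0$, mean-zero waves $v(x-c\tau)$ satisfy

$$
v''+\sigma v-\beta v'+c\,\mathcal Hv=\tfrac12\left(v'^2-\langle v'^2\rangle\right), \tag{6}
$$

where $\mathcal H$ has symbol $i\operatorname{sgn}n$. Multiplying by $v''$ and averaging gives

$$
\langle v''^2\rangle=\sigma\langle v'^2\rangle. \tag{7}
$$

Multiplying instead by $e^{-v}v'$, and using $(v''-\frac12v'^2)e^{-v}v'=(\frac12e^{-v}v'^2)'$, gives

$$
c\,J(v)=\beta\langle e^{-v}v'^2\rangle. \tag{8}
$$

Here $J(v)=\langle e^{-v}v'\mathcal Hv\rangle=-\langle e^{-v}|\partial|v\rangle$. For nonconstant $v$,

$$
J(v)=\frac1{16\pi^2}\iint\frac{[v(x)-v(y)]\,[e^{-v(y)}-e^{-v(x)}]}{\sin^2[(x-y)/2]}\,dx\,dy>0 .
$$

If $\beta=0$, then $c=0$, and Eq. (6) is the steady Rakib–Sivashinsky flame equation [15]. The dynamics differ from the flame problem because of the factor $|\partial|$. Differentiation gives $(\sigma-v'')'=v'(\sigma-v'')$. Hence $\sigma-v''=\sigma e^s$ with $s=v+\text{const}$, that is,

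$$
s''=\sigma(1-e^s). \tag{9}
$$

Conversely, the energy integral of Eq. (9) shows that $v=s-\langle s\rangle$ solves Eq. (6). The linearization of Eq. (5) at this solution is

$$
\mathcal L=|\partial|L,\qquad L=\partial^2-s'\partial+\sigma .
$$

**Lemma 1.** For each $\sigma>1$, Eq. (9) has exactly one solution of least period $2\pi$ with its maximum at $0$. It is even, decreases on $(0,\pi)$, and depends smoothly on $\sigma$. On mean-zero functions, $0$ is an algebraically simple eigenvalue of $\mathcal L$.

**Theorem 2.** Fix $\chi>0$.

(i) Let $a\ge0$ and $1<\sigma<4$. For all sufficiently large $k$, problem (1) has a rotating wave with exactly $k$-fold symmetry. The pairs $(v,c)$ are relatively compact, and their limits as $k\to\infty$ are nonconstant solutions of Eq. (6). If $a>0$, then $\omega>0$.

(ii) Let $I\subset(1,\infty)$ be compact. There are $a_0>0$ and $k_0$ such that, for $\sigma\in I$, $a\le a_0$ and $k\ge k_0$, there is a $k$-fold rotating wave with $v=s-\langle s\rangle+O(k^{-1}+\sqrt a)$ in $H^4$. It is locally unique up to rotation.

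Lemma 1 and Theorem 2 are proved in Appendix B.

## VI. When is a spinning droplet an attractor?

**Theorem 3.** For sufficiently small $a_0$ and large $k_0$, the following hold.

(i) If $I\subset(1,10/3]$, the waves of Theorem 2(ii) are stable in the $k$-fold class.

(ii) For any $I$, these waves are unstable without the symmetry restriction. They have at least $Ck$ eigenvalues with real part at least $Ck^3$, where $C>0$ is independent of $k$. The waves of Theorem 1 with $k\ge2$ are also unstable without the restriction.

*Proof of (i).* We first show that $\mathcal L$ has no nonzero imaginary eigenvalue. Since $\mathcal L$ is real and preserves parity, such an eigenvalue would give a real invariant plane of even or of odd functions on which $\mathcal L$ has trace zero. We exclude this by trace estimates of Bendixson type [16], using a different inner product for each parity.

Let $(\eta,\zeta)_\pm=\langle\eta\,|\partial|^{\pm1}\zeta\rangle$. Integration by parts and Eq. (9) give

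$$
(\eta,\mathcal L\eta)_-=-\langle\eta'^2\rangle+\tfrac32\sigma\langle\eta^2\rangle-\tfrac12\sigma\langle e^s\eta^2\rangle, \tag{10}
$$

$$
2(\eta,\mathcal L\eta)_+=-Q_1(\eta')-Q_2(\eta'), \tag{11}
$$

where $Q_1(f)=\langle f'^2-\sigma f^2\rangle$ and $Q_2(f)=\langle f'^2-\sigma e^sf^2\rangle$.

*Odd functions.* Adjoining the null vector $s'$ to the plane gives a three-dimensional invariant space with trace zero. Drop the last term of Eq. (10). Relative to $(\cdot,\cdot)_-$, the remaining form has eigenvalues $n(\frac32\sigma-n^2)$, $n\ge1$. By the min–max principle the trace is at most the sum of the three largest. This sum is $9\sigma-36<0$, a contradiction.

*Even functions.* Now $f=\eta'$ vanishes at $0$ and $\pi$. The function $s'$ has one sign on $(0,\pi)$ and is annihilated by $-\partial^2-\sigma e^s$. It is therefore the Dirichlet ground state, and $Q_2\ge0$.

The second Dirichlet eigenvalue $\nu$ exceeds $1$. To see this, let $f$ be its eigenfunction and apply the Darboux transformation [17], $g=f'-(s''/s')f$. Then $g\not\equiv0$, $g$ vanishes quadratically at both ends, and

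$$
-g''+\left[\sigma e^s+2(s''/s')^2\right]g=\nu g .
$$

The potential is positive, so Poincaré's inequality gives $\nu>1$.

Choose a $(\cdot,\cdot)_+$-orthonormal basis $\eta_1,\eta_2$ of the plane with $\langle\eta_2's'\rangle=0$. Then

$$
Q_2(\eta_1')+Q_2(\eta_2')>\langle\eta_2'^2\rangle\ge(\eta_2,\eta_2)_+=1 .
$$

Relative to $(\cdot,\cdot)_+$, the form $Q_1(\eta')$ has eigenvalues $n(n^2-\sigma)$. Hence $Q_1(\eta_1')+Q_1(\eta_2')\ge9-3\sigma$. By Eq. (11), twice the trace is less than $3\sigma-10\le0$, again a contradiction.

*Continuation.* As $\sigma\downarrow1$, $\mathcal L\to|\partial|(\partial^2+1)$, so only two eigenvalues approach the imaginary axis. The odd one is exactly zero. The even one is $-2(\sigma-1)+o(\sigma-1)$, because $s$ arises in a nondegenerate supercritical pitchfork (Appendix B).

As $\sigma$ increases to $10/3$, no eigenvalue can cross the imaginary axis. Lemma 1 excludes a crossing at zero, and the trace estimates exclude all others. Uniform sectoriality prevents eigenvalues from entering from infinity. All nonzero eigenvalues thus have negative real part.

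The spectral gap survives a small perturbation in the operator norm $H^4\to H^1$, and the simple eigenvalue stays at zero by rotational invariance. The criterion of Sec. III now gives (i).

*Proof of (ii).* Near onset, the modes $1\le|n|<k$ have $\operatorname{Re}\Lambda(n)>0$, and these eigenvalues persist for small waves.

Far from onset, consider perturbations $e^{i\mu x}\zeta(x)$, with $\zeta$ periodic, $\mu=j/k$ and $0<j<k$. Each $j$ gives an invariant subspace of mean-zero perturbations. At $\varepsilon=0$ the operator on it is

$$
\mathcal L_\mu=c\,\partial_\mu+|\partial_\mu|\left[\partial_\mu^2+\sigma-(\beta+v')\partial_\mu\right],
$$

where $\partial_\mu=\partial+i\mu$ and $|\partial_\mu|$ has symbol $|n+\mu|$. This is a polynomial in $\mu\in[0,1)$.

With constants included, $\mathcal L_0$ has a semisimple double zero eigenvalue, with eigenvectors $1$ and $v'$. The mean is a left null vector, and

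$$
\langle\mathcal L_\mu\zeta\rangle=\mu\left[(\sigma+ic)\langle\zeta\rangle-\langle v'\zeta'\rangle\right]+O(\mu^2).
$$

The bracket equals $\sigma+ic$ for $\zeta=1$ and vanishes for $\zeta=v'$. The first-order perturbation matrix [18] is therefore triangular, and $\mathcal L_\mu$ has an eigenvalue

$$
\mu(\sigma+ic)+o(\mu).
$$

Fix a small $\mu_0>0$ at which its real part is positive.

For finite $k$, flatten the fluid domain and linearize Laplace's equation. On the $j$th subspace this gives a periodic elliptic problem with $\partial_\mu$ in place of $\partial$. That problem is coercive for $\mu$ near $\mu_0$, and its coefficients are continuous in $(\varepsilon,v,\mu)$. The exact linearized operator is thus norm-close to $\mathcal L_{\mu_0}$ for all $j/k$ in a fixed interval about $\mu_0$, and each such $j$ gives an unstable eigenvalue. Compactness of $I$ and $\tau=k^3t$ finish the proof. ∎

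The last argument does not need $\beta$ to be small. It applies to the waves of Theorem 2(i) whenever their limit has a simple zero eigenvalue. It is consistent with the stability diagram of [5], where only harmonics of $k$ were perturbed.

A rotating attractor without any symmetry restriction does exist, at weaker fields.

**Theorem 4.** Fix $\chi,a_1,b_1>0$ with $(1+\chi)b_1>a_1$, and put $(a,b)=\delta(a_1,b_1)$. For small $\delta>0$, problem (1) has a rotating wave that is stable against all small area-preserving perturbations. It is $O(\delta)$-close to a unit circle whose center lies at distance $d$ from the wire, where

$$
d^2=\frac{2(1+\chi)b-2a}{2(1+\chi)b+\chi a},\qquad
\omega=\chi\sqrt{ab}\,(2-d^2)+O(\delta^2). \tag{12}
$$

The proof is in Appendix C. This droplet circles the wire like a hula hoop. The ratio $a/b$ selects any offset $d\in(0,1)$, and the overall field strength then sets the speed.

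## VII. Propagation velocity

For the waves of Theorem 2(ii), the speed follows from Eq. (8). Equation (9) gives $\langle e^{-s}s'^2\rangle=\sigma\langle e^{-s}-1\rangle$. It also gives $|\partial|s=\sigma|\partial|^{-1}(e^s-1)=-\sigma\Phi$, where

$$
\Phi(x)=\frac1\pi\int_0^{2\pi}\ln\left|2\sin\frac{x-y}2\right|e^{s(y)}\,dy .
$$

The speed $c$ is analytic in $(\varepsilon,\sqrt a)$. It is odd in $\sqrt a$, because reflection reverses the current. Hence, for $a>0$,

$$
\frac{\omega}{k\gamma}=\mathcal C(\sigma)+O(k^{-1}+a),\qquad
\mathcal C(\sigma)=\frac{\langle e^{-s}-1\rangle}{\langle e^{-s}\Phi\rangle}. \tag{13}
$$

The nonlinear correction is thus a single function of $\sigma$, independent of $\chi$. Its limits are

$$
\mathcal C(1^+)=1,\qquad \mathcal C(\infty)=\frac1{2\ln2}\approx0.72 .
$$

The first limit follows from Eq. (8), since $s$ becomes a small multiple of $\cos x$.

For the second, the oscillator energy $E$ of Appendix B tends to infinity. For fixed $M$, convexity of the potential bounds the time spent in $s>-M$ by $O(E^{-1/2}\ln E)$. Since $\langle e^s\rangle=1$, the density $e^s$ converges to a point mass $2\pi$ at $x=0$, and $\langle e^{-s}\rangle\to\infty$.

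Equation (9) then gives $[s-s(\pi)]/\sigma\to(x-\pi)^2/2$ uniformly on $[0,2\pi]$. The normalized weight $e^{-s}$ therefore concentrates at $\pi$ and is exponentially small elsewhere. Finally, $\Phi$ is bounded in $L^1$ and tends to $2\ln|2\sin(x/2)|$ uniformly near $\pi$. This proves the limit.

## VIII. Traveling wave shape

Undoing the scaling in Theorem 2(ii) gives

$$
r=1+\frac{1+\chi}{\chi\sigma k^2}\left[s-\langle s\rangle+O(k^{-1}+\sqrt a)\right],\qquad
\kappa=\frac{(1+\chi)e^{s}-1}{\chi}+O(k^{-1}+\sqrt a),
$$

with $s$ evaluated at $k(\theta-\omega t)$. The teeth are short, but they change the curvature at order one, and all harmonics enter at leading order. The factor $e^s$ accounts for sharp crests and broad troughs, as seen in [5]. At leading order the curvature never falls below $-1/\chi$.

## IX. Conclusion

Spinning gears are exact solutions of the full Hele-Shaw model. Equation (4) determines which modes saturate at onset. For many teeth, gears exist for $1<\sigma<4$ at any fixed current. At weak current they attract nearby $k$-fold shapes for $1<\sigma\le10/3$, a range that contains the tuning $\sigma=3$ of [5], and Eq. (13) gives their speed. Longer waves destabilize them, whereas the off-center state (12) needs no imposed symmetry.

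The thresholds $k_0$ and $a_0$ are not explicit, so our theorems do not certify the particular run $k=7$, $a=1$, $\sigma=3$ of [5]. Stability far from onset at strong current, where [5] observed wave breaking, also remains open.

## Appendix A: Proof of Theorem 1

At $\sigma=1$, only the modes $\pm k$ are neutral in the $k$-fold class. By Sec. III, the equivariant center manifold theorem in Hilbert spaces [19, Ch. 2] applies. It gives a locally attracting manifold that contains all small rotating waves. On it,

$$
\dot A=\Lambda(k)A-k\ell|A|^2A+O\big(|\sigma-1||A|^3+|A|^5\big)
$$

for some $\ell$. The theorem follows from this equation once $\ell$ is identified. Its rotating waves satisfy, to leading order,

$$
K(1-\sigma)+i(k\gamma-\omega)+\ell|A|^2=0, \tag{A1}
$$

so it suffices to expand a rotating wave to third order.

Take $A$ real and $e_n=e^{ink\theta}$. The area constraint fixes the mean of $u$:

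$$
u=-2A^2+(Ae_1+UA^2e_2+\text{c.c.})+O(A^3).
$$

Equation (2) says that $\phi=\omega W+\text{const}$, where $G(u)W=\rho_\theta$. By the Cauchy–Riemann equations, the harmonic conjugate of $W$ equals $\rho+\text{const}$ on the interface. Since $W$ is analytic in $u$, its Taylor coefficients follow by matching

$$
W=i(T-\bar T),\qquad T+\bar T=\rho+\text{const},\qquad T=\sum_{n\ge1}d_ne^{nku}e_n .
$$

Here $d_1=A+O(A^3)$ and $d_n=O(A^n)$. To the order needed, the Fourier coefficients are

$$
\rho_1=A+2(U-1)A^3,\qquad \rho_2=(U+1)A^2,\qquad T_{-1}=(k\bar U+K/2)A^3,\qquad T_{-2}=0 .
$$

From $W=i\rho-2i\bar T+\text{const}$ we obtain

$$
W_1=iA-i\,[2(k-1)U+K+2]A^3,\qquad W_2=i(U+1)A^2 .
$$

The linear part of Eq. (3) is $-u_{\theta\theta}-k_c^2u+\gamma u_\theta$. Its quadratic and cubic terms at $\sigma=1$ are as follows.

| Term | Coefficient in $\phi$ | Coefficient of $A^3e_1$ in the term |
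|---|---|---|
| $u^2$ | $\frac32-K-4a$ | $2U-4$ |
| $u_\theta^2$ | $m_--\frac12$ | $4KU$ |
| $uu_{\theta\theta}$ | $1$ | $2K-5KU$ |
| $u^3$ | $\frac12-\frac23K$ | $3$ |
| $uu_\theta^2$ | $\frac12+2m_+$ | $K$ |
| $u^2u_{\theta\theta}$ | $-\frac12$ | $-3K$ |
| $u_\theta^2u_{\theta\theta}$ | $\frac32$ | $-K^2$ |
| $u_\theta^3$ | $-\gamma$ | $3ik^3$ |

The three quadratic terms contain $A^2e_2$ with coefficients $1$, $-K$ and $-K$. The $e_2$ balance in $\phi=\omega W+\text{const}$ is therefore $(3K+2i\Omega)U-X=i\Omega(U+1)$, so

$$
U=\frac{X+i\Omega}{3K+i\Omega}.
$$

By the table, the coefficient of $A^3e_1$ in $\phi$ is

$$
UY-\tfrac32(K-1)(K-3)+16a+2Km_+-3iK\Omega .
$$

Subtracting the cubic part of $\Omega W_1$ gives Eq. (A1), with $\ell$ as in Eq. (4). ∎

## Appendix B: Proofs of Lemma 1 and Theorem 2

*Lemma 1.* In the time $\sqrt\sigma\,x$, Eq. (9) is an oscillator with potential $V=e^s-1-s$. Its period $P(E)$ tends to $2\pi$ as the energy $E\to0$. It tends to infinity with $E$, because the orbit reaches $s<-E$ at speed at most $\sqrt{2E}$.

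Monotonicity of this period is classical. We verify it by Chicone's criterion [20]. Define an increasing function $g$ by $V(g(z))=z^2/2$. Then

$$
P(E)=\int_0^{2\pi}g'(\sqrt{2E}\sin\alpha)\,d\alpha,\qquad
P'(E)=\int_0^{2\pi}g'''(\sqrt{2E}\sin\alpha)\cos^2\alpha\,d\alpha .
$$

With $N=V/V'^2$ we have $g'^2=2N(g)$, so $g'''=N''(g)\,g'$. Direct differentiation gives

$$
N''=\frac{e^s(4e^s+2)\,h}{(e^s-1)^4},\qquad
h=V-\frac{3(e^s-1)^2}{4e^s+2},\qquad
\frac{dh}{ds}=\frac{(e^s-1)^3}{(2e^s+1)^2}.
$$

Since $h(0)=0$, it follows that $N''>0$ and $P'>0$. Hence $P(E)=2\pi\sqrt\sigma$ has exactly one root, which is smooth in $\sigma$. Also $P'(0)=\pi/6$, so the pitchfork at $\sigma=1$ is nondegenerate and supercritical. Because $P'\ne0$, the only $2\pi$-periodic solutions of $\eta''+\sigma e^s\eta=0$ are multiples of $s'$.

Now suppose $\mathcal L\eta=\lambda s'$, that is, $L\eta=\lambda\mathcal Hs+\text{const}$. The operator $L$ is symmetric with weight $e^{-s}$, and $Ls'=0$. Testing with $e^{-s}s'$ gives $\lambda J(s)=0$, so $\lambda=0$. Then

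$$
0=(L\eta)'=e^s\left(e^{-s}\eta''+\sigma\eta\right)' .
$$

Thus $\eta$ minus a constant solves $\eta''+\sigma e^s\eta=0$. Having zero mean, $\eta$ is a multiple of $s'$. ∎

*Theorem 2(ii).* Impose the phase condition $\langle vs'\rangle=0$ on the traveling-wave form of Eq. (5). At $\varepsilon=a=0$, its derivative in $(v,c)$ is $(\eta,\dot c)\mapsto\mathcal L\eta+\dot c\,s'$. This is an isomorphism by Lemma 1. The analytic implicit function theorem and compactness of $I$ give the claim. ∎

*Theorem 2(i).* Seek $v=My$, where $M>0$, $y=\cos x+w$, and $w$ contains only modes $|n|\ge2$. Let $\Pi$ project onto these modes. Equation (6) becomes

$$
\begin{aligned}
w-(\partial^2+\sigma)^{-1}\Pi\left[\beta w'-c\,\mathcal Hw+\tfrac12My'^2\right]&=0,\\
c-\beta+M\langle y'^2\sin x\rangle&=0,\\
M\langle y'^2\cos x\rangle-(\sigma-1)&=0 .
\end{aligned} \tag{B1}
$$

The left side is a compact perturbation of the identity in $(w,c,M)\in\Pi H^4\times\mathbb R^2$. We bound its zeros with $M>0$, uniformly for bounded $\beta$.

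Equation (7) reads

$$
\sum_{|n|\ge2}n^2(n^2-\sigma)|w_n|^2=\tfrac12(\sigma-1).
$$

Since $\sigma<4$, this bounds $y$ in $H^2$. The last two lines of Eq. (B1) then give $|c-\beta|\le CM$ and $M\ge M_0>0$.

Suppose $M\to\infty$ along a sequence of zeros. Along a subsequence, $y$ converges in $C^1$ and weakly in $H^2$, and $c/M\to\hat c$. The limit $y$ is nonconstant, because its first harmonic is $\cos x$. Dividing Eq. (6) by $M^2$ gives

$$
2\hat c\,\mathcal Hy=y'^2-\langle y'^2\rangle .
$$

Let $x_0$ be a global maximum of $y$, so that $y'(x_0)=0$. If $\hat c=0$, then $y'^2$ is constant and hence zero, which is impossible. If $\hat c\ne0$, the $C^1$ function $\mathcal Hy$ has an extremum at $x_0$. But

$$
-(\mathcal Hy)'(x_0)=|\partial|y(x_0)=\frac1{4\pi}\int_0^{2\pi}\frac{y(x_0)-y(x)}{\sin^2[(x-x_0)/2]}\,dx>0 .
$$

This contradiction bounds $M$, and therefore $c$. Equation (6) then bounds $w$ in $H^4$.

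Choose a bounded open convex set $\mathcal U$, with closure in $\{M>0\}$, that contains all these zeros as $\beta$ runs from $0$ to its given value. At $\beta=0$, Eq. (8) and Lemma 1 give exactly one zero. It is nondegenerate: the only null direction is $s'$, and the ansatz excludes it because $s'$ has a $\sin x$ component. The Leray–Schauder degree on $\mathcal U$ is thus $\pm1$, and by homotopy it is $\pm1$ at the given $\beta$.

For $\varepsilon>0$, Eq. (5) adds to Eq. (B1) a map whose size and Lipschitz constant on $\overline{\mathcal U}$ are $O(\varepsilon)$. The degree and its homotopy invariance extend to sums of compact maps and strict contractions [21, Sec. 9]. A zero therefore persists for all small $\varepsilon$.

Since $M>0$, the wave has exactly $k$-fold symmetry. The map (B1) is proper on $\overline{\mathcal U}$, which gives the compactness statement. If $a>0$, every limit has $c>0$ by Eq. (8), so $\omega>0$ for large $k$. ∎

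## Appendix C: Proof of Theorem 4

A nearly circular interface of area $\pi$ can be written uniquely as $Z+\sqrt{1+2\rho(\theta)}\,e^{i\theta}$, where $Z\in\mathbb C$ and $\rho$ is small with no modes $0,\pm1$. For $|Z|<1$ the field is analytic near the interface. With $e^{2u}=1+2\rho$, Eq. (1) becomes

$$
\rho_t+\operatorname{Re}\left[\overline{\dot Z}\,e^{u+i\theta}(1-iu_\theta)\right]
=-G(u)\left[\kappa-|\mathbf H|^2-\chi(\mathbf H\cdot\mathbf n)^2\right].
$$

Projecting onto the modes $\pm1$ and solving for $\dot Z$ gives an analytic system

$$
\dot Z=f_0(\rho)+\delta f_1(Z,\rho),\qquad \rho_t=g_0(\rho)+\delta g_1(Z,\rho).
$$

The capillary terms $f_0$ and $g_0$ do not depend on $Z$. They satisfy $f_0=O(\|\rho\|^2)$ and $g_0(0)=0$, and $g_0'(0)$ has eigenvalues $-|n|(n^2-1)\le-6$.

On the unit circle centered at $Z=d\in(0,1)$,

$$
r^2=1+d^2+2d\cos\theta,\qquad
r^{-2}=\frac{1+2\sum_{n\ge1}(-d)^n\cos n\theta}{1-d^2},
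$$

$$
\mathbf H\cdot\mathbf n=\sqrt b\,(1+d\cos\theta)-\sqrt a\sum_{n\ge1}(-d)^n\sin n\theta .
$$

Therefore

$$
\begin{aligned}
\delta f_1(d,0)&=\frac1\pi\int_0^{2\pi}\left[|\mathbf H|^2+\chi(\mathbf H\cdot\mathbf n)^2\right]e^{i\theta}\,d\theta\\
&=d\left[2(1+\chi)b-a\,\frac{2+\chi d^2}{1-d^2}\right]+i\gamma d\left(1-\frac{d^2}2\right).
\end{aligned} \tag{C1}
$$

The bracket in the second line has negative derivative on $(0,1)$, and it vanishes at the value of $d$ in Eq. (12).

Put $Z=de^{i\alpha}$ and $\tilde\rho(\theta)=\rho(\theta+\alpha)$. Write $f=f_0+\delta f_1$ and $g=g_0+\delta g_1$. Rotational invariance gives

$$
\dot d=\operatorname{Re}f(d,\tilde\rho),\qquad
\tilde\rho_t=g(d,\tilde\rho)+\dot\alpha\,\tilde\rho_\theta,\qquad
\dot\alpha=d^{-1}\operatorname{Im}f(d,\tilde\rho).
$$

At an equilibrium of $(d,\tilde\rho)$, the implicit function theorem solves the second equation as $\tilde\rho=O(\delta)$. The first equation, divided by $\delta$, is then $\operatorname{Re}f_1(d,0)+O(\delta)=0$. Its simple root persists, and Eq. (C1) gives Eq. (12).

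The linearization in $(d,\tilde\rho)$ has the block form

$$
\begin{pmatrix}
\delta\,\partial_d\operatorname{Re}f_1(d,0)+O(\delta^2)&O(\delta)\\
O(\delta)&g_0'(0)+O(\delta)
\end{pmatrix}.
$$

By a Schur complement, its one small eigenvalue is $\delta\,\partial_d\operatorname{Re}f_1(d,0)+O(\delta^2)<0$. The rest of the spectrum stays in the left half-plane. Linearized stability [14] gives exponential convergence of $(d,\tilde\rho)$, and hence of $\alpha-\omega t$. ∎

## References

1. R. E. Rosensweig, *Ferrohydrodynamics* (Cambridge University Press, 1985).
2. R. M. Oliveira, J. A. Miranda, and E. S. G. Leandro, Phys. Rev. E **77**, 016304 (2008).
3. P. H. A. Anjos, S. A. Lira, and J. A. Miranda, Phys. Rev. Fluids **3**, 044002 (2018).
4. S. A. Lira and J. A. Miranda, Phys. Rev. E **86**, 056301 (2012).
5. Z. Yu and I. C. Christov, Phys. Rev. E **103**, 013103 (2021); arXiv:2009.04644.
6. Z. Yu and I. C. Christov, Phys. Rev. E **107**, 055102 (2023); arXiv:2211.09758.
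7. Z. Yu and I. C. Christov, Proc. R. Soc. A **477**, 20210550 (2021); arXiv:2105.09269.
8. R. M. Oliveira, Í. M. Coutinho, P. H. A. Anjos, and J. A. Miranda, Phys. Rev. E **104**, 065113 (2021).
9. E. Álvarez-Lacalle, J. Ortín, and J. Casademunt, Phys. Rev. Lett. **92**, 054501 (2004).
10. T. Alazard, M. Magliocca, and N. Meunier, arXiv:2205.04365.
11. G. La Scala, arXiv:2505.11650.
12. D. Lannes, *The Water Waves Problem* (American Mathematical Society, 2013).
13. M. Berti, A. Maspero, and P. Ventura, arXiv:2201.04675.
14. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, 1995).
15. H. Berestycki, S. Kamin, and G. Sivashinsky, Interfaces Free Bound. **3**, 361 (2001).
16. J. S. Muldowney, Rocky Mountain J. Math. **20**, 857 (1990).
17. M. M. Crum, Q. J. Math. **6**, 121 (1955).
18. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976).
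19. M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).
20. C. Chicone, J. Differential Equations **69**, 310 (1987).
21. K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985).
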